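\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\title[GCH below a strongly compact cardinal]{On the failure of GCH below a strongly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~You~\cite{You} proved that if GCH holds below a strongly compact cardinal, then it holds everywhere. We show that the failure of GCH does not propagate in the same way. Relative to a supercompact cardinal, it is consistent with ZFC that $\kappa$ is strongly compact, GCH fails at every regular cardinal below $\kappa$, and GCH holds at every cardinal $\lambda\ge\kappa$. This answers a question of Apter~\cite{Apter12}, who obtained such a configuration without the Axiom of Choice. The proof has a parallel in Cox's characterization of supercompactness by short extenders~\cite{Cox}: we assemble fine measures from a normal ideal and a short system of ultrafilters of which no strength is required. We also show that Cohen subsets of $\kappa$ cannot restore strong compactness that was destroyed without adding $\kappa$-sequences.
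\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Z.~You recently settled an old question of Woodin:

\begin{theorem}[You~\cite{You}]\label{thm_You}
If $\kappa$ is strongly compact and GCH holds below $\kappa$, then GCH holds.
\end{theorem}

For supercompact $\kappa$ this is classical, because then $V_\kappa\prec_{\Sigma_2}V$. The same reflection gives a dual statement: if GCH fails at every regular cardinal below a supercompact cardinal, then it fails at every regular cardinal. Apter asked whether even a weak form of the dual statement holds for strongly compact cardinals.

\begin{question}[Apter~\cite{Apter12}]\label{q_Apter}
Suppose $\kappa$ is strongly compact and GCH fails at every regular cardinal below $\kappa$. Must GCH fail at some regular cardinal $\delta\ge\kappa$?
\end{question}

Apter~\cite{Apter12} gave a negative answer in a setting where the Axiom of Choice fails. That left the ZFC problem undecided. Indeed, Woodin's question also has a negative answer without choice (Apter~\cite{Apter00}), in spite of Theorem \ref{thm_You}. In ZFC, Levinski~\cite{Levinski} showed that GCH can hold at a measurable cardinal while failing at every smaller regular cardinal. Apter-Dimopoulos-Usuba~\cite{ADU} gave several ways to raise the continuum function at and above a strongly compact cardinal that is not supercompact.

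Question \ref{q_Apter} calls for lowering the continuum function above $\kappa$ without lowering it below $\kappa$. The usual indestructibility preparations, such as Laver's~\cite{Laver}, anticipate a forcing above $\kappa$ by performing small copies of it below $\kappa$. If the forcing produces GCH on an interval, then so do the copies.

We prove that the answer to Question \ref{q_Apter} is \emph{no}.

\begin{theorem}\label{thm_Main}
Assume GCH, let $\kappa$ be supercompact, and let $1\le\gamma<\kappa$. There is a class forcing extension satisfying ZFC in which:
\begin{enumerate}
 \item\label{item_Below} $2^\beta>\beta^{+\gamma}$ for every infinite regular $\beta<\kappa$;
 \item\label{item_Above} $2^\lambda=\lambda^+$ for every cardinal $\lambda\ge\kappa$;
 \item\label{item_SC} $\kappa$ is strongly compact, and remains so after any $\kappa^+$-directed closed set forcing.
\end{enumerate}
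\end{theorem}

The case $\gamma=1$ answers the question. Since GCH can be forced while preserving supercompactness (Menas~\cite{Menas}), the consistency of one supercompact cardinal suffices.

Our argument can be compared with a theorem of Cox (\cite{Cox}, Section 4): $\kappa$ is supercompact iff there are arbitrarily long short extenders with critical point $\kappa$ that are canonical projections of the nonstationary ideal, or equivalently, of some normal ideal. This splits supercompactness into two parts: a short extender, about whose strength nothing is assumed, and a normal ideal from whose generic embedding the extender is derived. In Cox's proof it is the link between the two parts that yields small structures which are correct about power sets. Those structures reflect GCH, so we have to avoid them.

Our proof has two similar parts, linked in the opposite direction. Our short system of ultrafilters lives on a Cohen algebra, and the normal ideal is derived from a generic embedding added by that algebra. This gives strong compactness rather than supercompactness. Because no strength is required of the short system, it survives the collapse of cardinals above $\kappa^+$, and so the two parts can be built in \emph{different} models. The argument has three steps:
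\begin{enumerate}
 \item If $\Add(\kappa,\theta)$ forces a fine measure on $\wp_\kappa(\lambda)$, and its boolean completion carries a $\kappa$-complete ultrafilter, then there is a fine measure already. Such ultrafilters persist to all outer models with the same $\kappa$-sequences. See Sections \ref{sec_Cohen} and \ref{sec_Descent}.
 \item There is a variant of the Laver preparation which violates GCH at every regular cardinal below $\kappa$, and which anticipates any $\kappa$-directed closed forcing \emph{provided} that it is followed by enough Cohen subsets of $\kappa$. See Section \ref{sec_Prep}.
 \item Over the prepared model we violate GCH at all regular cardinals $\ge\kappa$, which creates the ultrafilters. We then collapse cardinals to restore GCH there. See Section \ref{sec_Apter}.
\end{enumerate}

Our general reference is Jech~\cite{Jech}. A poset is \textbf{$\boldsymbol{\rho}$-closed} (respectively \textbf{$\boldsymbol{\rho}$-directed closed}) if its descending sequences (respectively directed subsets) of size $<\rho$ have lower bounds. $\Add(\rho,\theta)$ is the poset of partial functions from $\theta\times\rho$ to $2$ of size $<\rho$. If $\beta=\aleph_\xi$ then $\beta^{+\gamma}$ is $\aleph_{\xi+\gamma}$. Regular cardinals are always infinite. A \textbf{fine measure} on $\wp_\kappa(\lambda)$ is a $\kappa$-complete ultrafilter containing $\{x \ : \ i\in x\}$ for each $i<\lambda$. Thus $\kappa$ is strongly compact iff $\wp_\kappa(\lambda)$ carries a fine measure for every $\lambda\ge\kappa$. When we write $N\subseteq W$ for two models, both are transitive models of ZFC with the same ordinals.

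\section{Cohen measures}\label{sec_Cohen}

In this section and the next, $\kappa$ is inaccessible in every model under discussion. For a cardinal $\theta\ge\kappa$, the poset $\Add(\kappa,\theta)$ is then $\kappa$-directed closed and $\kappa^+$-cc. Let $\mathbb{C}_\theta$ be the complete boolean algebra of its regular open subsets.\footnote{A set $b$ of conditions is regular open iff it is downward closed and contains every condition below which it is dense. Infima in $\mathbb{C}_\theta$ are intersections.} If $b\in\mathbb{C}_\theta$ and $A$ is maximal among the antichains contained in $b$, then $|A|\le\kappa$ and
\begin{equation}\label{eq_Antichain}
b=\{p \ : \ \text{every } q\le p \text{ is compatible with a member of } A\}.
\end{equation}
In particular $|\mathbb{C}_\theta|\le\theta^\kappa$.

\begin{definition}
A \textbf{$\boldsymbol{(\kappa,\theta)}$-Cohen measure} is an ultrafilter on $\mathbb{C}_\theta$ that is closed under infima of fewer than $\kappa$ many elements.
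\end{definition}

By \eqref{eq_Antichain}, $\mathbb{C}_\theta$ is the directed union of the subalgebras $\mathbb{C}_a$ generated by the coordinates in $a$, for $a\in[\theta]^\kappa$. Each $\mathbb{C}_a$ has a dense subset of size $\kappa$. So a Cohen measure has the shape of a short extender: it is a coherent directed system of ultrafilters, as long as we like, each of which measures subsets of a set of size $\kappa$.

The next lemma is well known from the theory of boolean ultrapowers; see Hamkins-Seabold~\cite{HamkinsSeabold} and Apter-Gitman-Hamkins~\cite{AGH}.

\begin{lemma}\label{lem_Exist}
If $\lambda\ge\theta^\kappa$ and $\wp_\kappa(\lambda)$ carries a fine measure, then there is a $(\kappa,\theta)$-Cohen measure.
\end{lemma}
\begin{proof}
Let $U$ be the fine measure, and let $\langle b_i \ : \ i<\lambda\rangle$ list $\mathbb{C}_\theta$. For each $x\in\wp_\kappa(\lambda)$, use $\kappa$-closure to choose a condition $p_x$ that belongs to the dense open set $b_i\cup\neg b_i$ for every $i\in x$. Put
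\[
E:=\big\{b\in\mathbb{C}_\theta \ : \ \{x \ : \ p_x\in b\}\in U\big\}.
\]
Since $U$ is $\kappa$-complete, $E$ is a proper filter closed under intersections of fewer than $\kappa$ many elements. Since $U$ is a fine ultrafilter, $E$ contains $b_i$ or $\neg b_i$ for each $i<\lambda$.
\end{proof}

A short extender remains an extender in any outer model with the same $\kappa$-sequences, although it may lose its strength there. Hamkins~\cite{HamkinsTall} used this to show that tall cardinals are preserved by forcing that adds no $\kappa$-sequences. Cohen measures behave in the same way.

\begin{lemma}\label{lem_Persist}
Suppose $N\subseteq W$ have the same $\kappa$-sequences of ordinals. Then $\mathbb{C}_\theta^N=\mathbb{C}_\theta^W$, and every $(\kappa,\theta)$-Cohen measure of $N$ is a $(\kappa,\theta)$-Cohen measure of $W$.\footnote{The definitions make sense for any ordinal $\theta$, so it does not matter whether $\theta$ remains a cardinal in $W$.}
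\end{lemma}
\begin{proof}
Since $N$ satisfies choice, for each $X\in N$ every function from $\kappa$ to $X$ that lies in $W$ already lies in $N$. Hence the two models have the same $\Add(\kappa,\theta)$, and the same antichains in it. Being regular open is absolute, and by \eqref{eq_Antichain} each member of $\mathbb{C}_\theta^W$ is computed from an antichain. So the two algebras are equal. Finally, every sequence in $W$ of fewer than $\kappa$ many members of the given measure belongs to $N$, so its intersection is in the measure.
\end{proof}

\section{Fine measures from ideals and Cohen measures}\label{sec_Descent}

Suppose $\dot U$ is an $\Add(\kappa,\theta)$-name for a fine measure on $\wp_\kappa(\lambda)$. As in \cite{Cox}, we can derive an ideal in the ground model from the corresponding generic embedding:
\[
X\in I \ \iff \ \Vdash \check X\notin\dot U .
\]
This ideal is fine and $\kappa$-complete, and it is normal if $\dot U$ is forced to be normal. Its quotient algebra embeds into $\mathbb{C}_\theta$, so a Cohen measure extends the dual of $I$ to an ultrafilter. Deciding a name for a measure by a $\kappa$-complete filter rather than a generic one is familiar from Prikry-type iterations (Magidor~\cite{Magidor}, Apter-Gitik~\cite{ApterGitik}). We need a version in which the name and the Cohen measure come from different models.

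\begin{theorem}\label{thm_Descent}
Let $\lambda\ge\kappa$. Suppose $N_0\subseteq W$ and $N_1\subseteq W$, that all three models have the same $\kappa$-sequences of ordinals, and that:
\begin{enumerate}
 \item\label{item_HasMeasure} in $N_0$ there is a $(\kappa,\theta)$-Cohen measure;
 \item\label{item_HasName} in $N_1$, $\Add(\kappa,\theta)$ forces that $\wp_\kappa(\lambda)$ carries a fine measure;
 \item\label{item_HasSets} every subset of $\wp_\kappa(\lambda)$ in $W$ belongs to $N_1$.
\end{enumerate}
Then $\wp_\kappa(\lambda)$ carries a fine measure in $W$.
\end{theorem}
\begin{proof}
The set $Z:=\wp_\kappa(\lambda)$ is the same in the three models, and forcing with $\Add(\kappa,\theta)$ does not change it. By Lemma \ref{lem_Persist} the three models have the same $\mathbb{C}_\theta$, and the measure $E$ from assumption \eqref{item_HasMeasure} is a Cohen measure in $W$.

Let $\dot U\in N_1$ be a name witnessing \eqref{item_HasName}. In $N_1$ define $h:\wp(Z)\to\mathbb{C}_\theta$ by
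\[
h(X):=\{p \ : \ p\Vdash\check X\in\dot U\}.
\]
Then $h\in W$, and by \eqref{item_HasSets} its domain is $\wp^W(Z)$. Because $\dot U$ is forced to be a fine measure, $h$ is a boolean homomorphism, it sends $\{x\in Z \ : \ i\in x\}$ to $1$ for each $i<\lambda$, and
\[
h\Big(\bigcap_{\xi<\rho}X_\xi\Big)=\bigcap_{\xi<\rho}h(X_\xi)
\]
whenever $\rho<\kappa$ and $\langle X_\xi \ : \ \xi<\rho\rangle\in N_1$. Every such sequence of subsets of $Z$ in $W$ belongs to $N_1$. Hence
\[
\{X\in\wp^W(Z) \ : \ h(X)\in E\}
\]
is a fine measure in $W$.
\end{proof}

\begin{corollary}\label{cor_NoResurrection}
Suppose $\kappa$ is strongly compact, and $W$ is a forcing extension of $V$ with no new $\kappa$-sequences of ordinals. If $\kappa$ is not strongly compact in $W$, then it is not strongly compact in any extension of $W$ by $\Add(\kappa,\theta)$, for any $\theta\ge\kappa$.
\end{corollary}
\begin{proof}
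Otherwise, by homogeneity, $\Add(\kappa,\theta)$ forces over $W$ that $\kappa$ is strongly compact. By Lemma \ref{lem_Exist}, Theorem \ref{thm_Descent} then applies to every $\lambda$, with $N_0=V$ and $N_1=W$.
\end{proof}

\section{The preparation}\label{sec_Prep}

From now on $V$ satisfies GCH, $\kappa$ is supercompact in $V$, and $\gamma$ is a fixed ordinal with $1\le\gamma<\kappa$. The following notions will be used in $V$ and in its extensions.

\begin{definition}\label{def_Suitable}
\
\begin{itemize}
 \item A \textbf{barrier} is a cardinal $\mu^+$ such that $\mu$ is a singular cardinal and $\beta^{+\gamma}\le\mu$ for every infinite cardinal $\beta<\mu$.
 \item The interval $[\alpha,\theta)$ is \textbf{inflated} iff $\theta$ is regular and $\beta^{+\gamma}<\min(2^\beta,\theta)$ for every regular $\beta\in[\alpha,\theta)$.
 \item A poset is \textbf{$\boldsymbol{(\alpha,\theta)}$-suitable} iff it is $\alpha$-directed closed, has size at most $\theta$, and forces that $[\alpha,\theta)$ is inflated.
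\end{itemize}
\end{definition}

If $\nu\ge\gamma$ is an infinite cardinal then $\nu^{+\nu+1}$ is a barrier. So the barriers are unbounded both in $\kappa$ and in the ordinals. A barrier $\mu^+$ remains a barrier after any forcing of size less than $\mu$.

The requirement on $\beta$ in the second clause says that $\beta^{+\gamma+1}$ is at most $\theta$ and injects into $\wp(\beta)$. Since $\theta$-closed forcing preserves cardinals and cofinalities up to and including $\theta$, we have:

\begin{observation}\label{obs_Inflated}
If $[\alpha,\theta)$ is inflated, then it remains inflated after any $\theta$-closed forcing.
\end{observation}

Any directed closed poset becomes suitable when enough Cohen subsets are added alongside it.

\begin{lemma}\label{lem_Pad}
Suppose $\theta=\mu^+$ is a barrier, and GCH holds from some cardinal below $\mu$ onward. Let $\alpha<\mu$ be regular, and let $\mathbb{R}$ be an $\alpha$-directed closed poset of size less than $\mu$. Then $\mathbb{R}\times\Add(\alpha,\theta)$ is $(\alpha,\theta)$-suitable, and forces that $2^\beta\le\theta$ for all $\beta<\theta$.
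\end{lemma}
\begin{proof}
Fix a cardinal $\rho<\mu$ such that $\alpha,|\mathbb{R}|\le\rho$ and GCH holds from $\rho$ onward. Then $\theta^{<\theta}=\theta$, so the product has size $\theta$. It is clearly $\alpha$-directed closed. Since $2^{<\alpha}\le\rho^+$, the poset $\Add(\alpha,\theta)$ is $\rho^{++}$-cc. Since $|\mathbb{R}|\le\rho$, so is the product. Counting nice names gives $2^\beta\le\theta$ in the extension, for all $\beta<\theta$.

All cardinals $\ge\rho^{++}$ are preserved, so $\theta=\mu^+$ is still a barrier in the extension. If $\beta\in[\alpha,\theta)$ is regular there, then $\beta<\mu$, and therefore
\[
\beta^{+\gamma}\le\mu<\theta\le 2^\alpha\le 2^\beta. \qedhere
\]
\end{proof}

We use two standard facts. The second combines the Factor Lemma with the closure lemma for iterations in Chapter 21 of \cite{Jech}. By an \textbf{Easton iteration} we mean one with direct limits at inaccessible stages and inverse limits at the other limit stages.

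\begin{fact}[Laver~\cite{Laver}]\label{fact_Laver}
There is a function $\ell:\kappa\to V_\kappa$ such that for every set $x$ and every cardinal $\Lambda\ge\kappa+|\mathrm{trcl}(x)|$, there is an elementary $j:V\to M$ with $\mathrm{crit}(j)=\kappa$, $j(\kappa)>\Lambda$, ${}^\Lambda M\subseteq M$, and $j(\ell)(\kappa)=x$.
\end{fact}

\begin{fact}\label{fact_Factor}
Let $\mathbb{P}_\beta$ be an Easton iteration and $\alpha<\beta$. Suppose $\mathbb{P}_\alpha$ is smaller than every inaccessible cardinal above $\alpha$, that it forces $\alpha$ to be regular, and that every iterand from stage $\alpha$ onward is forced to be $\alpha$-directed closed. Then $\mathbb{P}_\beta$ is equivalent to $\mathbb{P}_\alpha*\dot{\mathbb{P}}_{\alpha,\beta}$, where $\dot{\mathbb{P}}_{\alpha,\beta}$ is forced to be $\alpha$-directed closed.
\end{fact}

Fix $\ell$ as in Fact \ref{fact_Laver}. By recursion in $V$ we define an Easton iteration $\langle\mathbb{P}_\alpha,\dot{\mathbb{Q}}_\alpha \ : \ \alpha<\kappa\rangle$, a set of \textbf{active} stages, and a barrier $\theta_\alpha\in(\alpha,\kappa)$ for each active $\alpha<\kappa$. An ordinal $\alpha\le\kappa$ is active iff it is a regular cardinal and $\theta_{\alpha'}\le\alpha$ for every active $\alpha'<\alpha$. For $\alpha<\kappa$:
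\begin{itemize}
 \item If $\alpha$ is not active, then $\dot{\mathbb{Q}}_\alpha$ names the trivial poset.
 \item Suppose $\alpha$ is active and inaccessible, and $\ell(\alpha)=(\dot{\mathbb{Q}},\theta)$, where $\theta>\alpha$ is a barrier and $\mathbb{P}_\alpha$ forces that $\dot{\mathbb{Q}}$ is $(\alpha,\theta)$-suitable. Then $\dot{\mathbb{Q}}_\alpha:=\dot{\mathbb{Q}}$ and $\theta_\alpha:=\theta$.
 \item For every other active $\alpha$, let $\theta_\alpha$ be the least barrier above $\alpha$, and let $\dot{\mathbb{Q}}_\alpha$ name $\Add(\alpha,\theta_\alpha)$.
\end{itemize}

Thus the first active stage is $\omega$, and the next active stage after an active $\alpha$ is $\theta_\alpha$. If $\delta$ is a limit of active stages, then the least active stage $\ge\delta$ is $\delta$ when $\delta$ is inaccessible, and $\delta^+$ when $\delta$ is singular. In particular $\kappa$ is active. Let $\mathbb{P}:=\mathbb{P}_\kappa$, let $G$ be $(V,\mathbb{P})$-generic, and write $G_\alpha$ for its restriction to $\mathbb{P}_\alpha$.

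\begin{lemma}\label{lem_Iteration}
For every active $\alpha\le\kappa$:
\begin{enumerate}
 \item\label{item_Size} $\mathbb{P}_\alpha$ has a dense subset of size at most $\alpha$;
 \item\label{item_Tail} if $\alpha'<\alpha$ is active, then $\dot{\mathbb{P}}_{\alpha',\alpha}$ is forced to be $\alpha'$-directed closed;
 \item\label{item_Infl} $\mathbb{P}_\alpha$ forces that $[\omega,\alpha)$ is inflated, and in particular that $\alpha$ is regular;
 \item\label{item_Suit} if $\alpha<\kappa$, then $\mathbb{P}_\alpha$ forces that $\dot{\mathbb{Q}}_\alpha$ is $(\alpha,\theta_\alpha)$-suitable.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\alpha$. Item \eqref{item_Tail} follows from Fact \ref{fact_Factor} and the induction hypothesis. Item \eqref{item_Suit} needs an argument only when $\dot{\mathbb{Q}}_\alpha$ is given by the last clause of the definition. In that case it follows from \eqref{item_Size}, \eqref{item_Infl} and Lemma \ref{lem_Pad}, because in $V[G_\alpha]$ the cardinal $\alpha$ is regular, GCH holds from $\alpha$ onward, and $\theta_\alpha$ is a barrier. It remains to prove \eqref{item_Size} and \eqref{item_Infl}, which are trivial for $\alpha=\omega$.

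Suppose $\alpha=\theta_{\alpha'}$ for an active $\alpha'$. Then $\mathbb{P}_\alpha$ is equivalent to $\mathbb{P}_{\alpha'}*\dot{\mathbb{Q}}_{\alpha'}$, whose second step is $(\alpha',\alpha)$-suitable. This gives \eqref{item_Size}, and shows that $[\alpha',\alpha)$ is inflated in $V[G_\alpha]$. By Observation \ref{obs_Inflated}, $[\omega,\alpha')$ is still inflated there. So \eqref{item_Infl} holds.

Now suppose the active stages below $\alpha$ have no largest element, and let $\delta$ be their supremum. By GCH, $\delta$ is a strong limit cardinal. If $\delta$ is inaccessible, then $\alpha=\delta$ and the direct limit $\mathbb{P}_\delta$ has size $\delta$. If $\delta$ is singular, then $\alpha=\delta^+$ and $\mathbb{P}_\alpha$ is equivalent to $\mathbb{P}_\delta$, which has size at most $2^\delta=\alpha$. This proves \eqref{item_Size}.

For each active $\alpha'<\delta$, the cardinal $\alpha$ is regular in $V[G_{\alpha'}]$, and $V[G_\alpha]$ is an $\alpha'$-closed extension of that model. So in $V[G_\alpha]$, the interval $[\omega,\alpha')$ is inflated and $\cf(\alpha)\ge\alpha'$. Hence $\cf(\alpha)\ge\delta$ there. If $\delta$ is singular then this inequality is strict, so in both cases $\alpha$ remains regular. Every regular $\beta<\alpha$ of $V[G_\alpha]$ is below $\delta$, and hence lies in one of the intervals $[\omega,\alpha')$. This proves \eqref{item_Infl}.
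\end{proof}

\begin{corollary}\label{cor_Prepared}
In $V[G]$, $\kappa$ is inaccessible, $2^\beta>\beta^{+\gamma}$ for every regular $\beta<\kappa$, and GCH holds from $\kappa$ onward. The cardinals, regular cardinals and barriers above $\kappa$ are the same as in $V$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem_Iteration} with $\alpha=\kappa$. By item \eqref{item_Tail}, all subsets of a given $\beta<\kappa$ are added by a proper initial segment of $\mathbb{P}$, so $\kappa$ remains a strong limit. The rest follows from items \eqref{item_Size} and \eqref{item_Infl}.
\end{proof}

The next lemma is Laver's lifting argument, with one adjustment. Our iteration leaves no gap after stage $\kappa$, so the tail of $j(\mathbb{P})$ is only $\theta$-closed. This is just enough to measure $\theta$ many sets.

\begin{lemma}\label{lem_Lift}
Suppose that in $V[G]$, $\theta>\kappa$ is a barrier and $\mathbb{Q}$ is $(\kappa,\theta)$-suitable. Let $H$ be $(V[G],\mathbb{Q})$-generic. Then in $V[G][H]$, there is a normal fine measure on $\wp_\kappa(\lambda)$ for every $\lambda\ge\kappa$ such that $2^{|\wp_\kappa(\lambda)|}\le\theta$.
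\end{lemma}
\begin{proof}
We may assume that the universe of $\mathbb{Q}$ is a subset of $\theta$. By Lemma \ref{lem_Pad}, $\mathbb{P}$ forces that some $(\kappa,\theta)$-suitable poset exists. So by mixing we can choose a name $\dot{\mathbb{Q}}$ for $\mathbb{Q}$ which every condition forces to be $(\kappa,\theta)$-suitable. Apply Fact \ref{fact_Laver} to $x=(\dot{\mathbb{Q}},\theta)$ and some sufficiently large $\Lambda\ge 2^\theta$, obtaining $j:V\to M$.

The first $\kappa$ stages of $j(\mathbb{P})$ form $\mathbb{P}$, and in $M$ the stage $\kappa$ is active and inaccessible. Suitability concerns only subsets of $\theta$ in extensions by $\mathbb{P}$ and by $\mathbb{P}*\dot{\mathbb{Q}}$, and $M$ contains all nice names for such sets. So $M$ agrees that $\theta$ is a barrier and that $\dot{\mathbb{Q}}$ is forced to be $(\kappa,\theta)$-suitable. Therefore $j(\mathbb{P})$ uses $\dot{\mathbb{Q}}$ at stage $\kappa$, and its next active stage is $\theta$. By Lemma \ref{lem_Iteration} applied in $M$, $j(\mathbb{P})$ is equivalent to
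\[
\mathbb{P}*\dot{\mathbb{Q}}*\dot{\mathbb{T}},
\]
where $\mathbb{T}$ is $\theta$-directed closed in $M[G][H]$. Since $\mathbb{P}*\dot{\mathbb{Q}}$ has a dense subset of size at most $\theta$, the model $M[G][H]$ is closed under $\theta$-sequences in $V[G][H]$.

Conditions in $\mathbb{P}$ have bounded support. So whenever $T$ is $(V[G][H],\mathbb{T})$-generic, $j$ lifts to an embedding from $V[G]$ into $M[G][H][T]$. The set $j[H]$ is computed from $H$ and $j\restriction\theta$, so it belongs to $M[G][H]$. It is a directed subset of $j(\mathbb{Q})$ of size at most $\theta<j(\kappa)$, and so it has a lower bound. Let $\dot q\in M[G][H]$ be a $\mathbb{T}$-name for such a lower bound, and let $\mathbb{T}^*$ be the iteration, in $M[G][H]$, of $\mathbb{T}$ followed by the part of $j(\mathbb{Q})$ below $\dot q$. Then $\mathbb{T}^*$ is $\theta$-closed in $M[G][H]$, and hence also in $V[G][H]$.

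Work in $V[G][H]$, and fix $\lambda$ as in the statement. Note that $\theta$ is regular and $\lambda<\theta$. Forcing with $\mathbb{T}^*$ lifts $j$ to an embedding $j^*$ with domain $V[G][H]$. Let $\dot U$ be a $\mathbb{T}^*$-name for
\[
\{X\in V[G][H] \ : \ X\subseteq\wp_\kappa(\lambda)\text{ and } j[\lambda]\in j^*(X)\}.
\]
It is forced that $\dot U$ is a fine ultrafilter on the subsets of $\wp_\kappa(\lambda)$ lying in $V[G][H]$, and that it is $\kappa$-complete and normal with respect to sequences from $V[G][H]$.

List the subsets of $\wp_\kappa(\lambda)$ as $\langle X_\xi \ : \ \xi<\theta\rangle$. By $\theta$-closure there is a descending sequence $\langle r_\xi \ : \ \xi<\theta\rangle$ in $\mathbb{T}^*$ such that $r_\xi$ decides whether $\check X_\xi\in\dot U$. Put
\[
U:=\{X \ : \ r_\xi\Vdash\check X\in\dot U\text{ for some }\xi<\theta\}.
\]
Given any $\lambda$ many sets, a single $r_\xi$ decides the membership of all of them in $\dot U$. Each instance of the requirement that $U$ be a normal fine measure involves at most $\lambda$ many sets. So $U$ inherits all of these instances from $\dot U$.
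\end{proof}

\section{A question of Apter}\label{sec_Apter}

We now prove Theorem \ref{thm_Main}. Work in $V[G]$. For regular $\nu\ge\kappa$ put
\[
\nu^*:=\nu^{+\nu+1}.
\]
This is a barrier. Its predecessor $\nu^{+\nu}$ has cofinality $\nu$, so by GCH the collapse $\Col(\nu,\nu^{+\nu})$ has size $\nu^{+\nu}$. Throughout this section, the ordinals $\nu^{+\nu}$ and $\nu^*$ are computed in $V[G]$.

Define a class $D$ by recursion: $\nu\in D$ iff $\nu>\kappa$ is regular and $\rho^*\le\nu$ for all $\rho\in D\cap\nu$. Then $\min D=\kappa^+$, and the successor in $D$ of $\nu\in D$ is $\nu^*$. Every regular cardinal above $\kappa$ lies in $[\nu,\nu^*)$ for a unique $\nu\in D$. Let $D^*:=\{\nu^* \ : \ \nu\in D\}$. Consider the class products
\[
\mathbb{A}:=\Add(\kappa,\kappa^*)\times\prod_{\nu\in D}\Add(\nu,\nu^*)
\qquad\text{and}\qquad
\mathbb{L}:=\prod_{\nu\in D}\Col(\nu,\nu^{+\nu}),
\]
both with Easton support. They are $\kappa$-directed closed. For $\eta\in D$ let $\mathbb{A}_\eta$ and $\mathbb{L}_\eta$ be the products of the factors with index below $\eta$, where $\Add(\kappa,\kappa^*)$ has index $\kappa$.

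Let $H\times K$ be $(V[G],\mathbb{A}\times\mathbb{L})$-generic. Write $H_\eta$ and $K_\eta$ for the restrictions to $\mathbb{A}_\eta$ and $\mathbb{L}_\eta$, and set
\[
N_\eta:=V[G][H_\eta],\qquad W_\eta:=V[G][H_\eta\times K_\eta],\qquad W:=V[G][H\times K].
\]
The model for Theorem \ref{thm_Main} is $W$. The models $N_\eta$ will supply the Cohen measures, and the models $W_\eta$ will supply the ideals.

\begin{lemma}\label{lem_Sequences}
$W$ satisfies ZFC, and:
\begin{enumerate}
 \item\label{item_cc} if $\eta\in D^*$, then $\mathbb{A}_\eta\times\mathbb{L}_\eta$ is $\eta$-cc and has size $\eta$, and in both $N_\eta$ and $W_\eta$ we have $2^\beta\le\eta$ for all $\beta<\eta$;
 \item\label{item_Short} if $\eta\in D^*$, then every sequence of ordinals in $W$ of length less than $\eta$ belongs to $W_\eta$;
 \item\label{item_kappaSeq} every $\kappa$-sequence of ordinals in $W$ belongs to $N_{\kappa^+}$.
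\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta=\nu^*$ with $\nu\in D$. The factors with index below $\nu$ form a poset of size at most $\kappa^*\cdot 2^\nu<\nu^{+\nu}$. So $\mathbb{A}_\eta\times\mathbb{L}_\eta$ is the product of a poset of size $\nu^{+\nu}<\eta$ with $\Add(\nu,\eta)$, which is $\nu^+$-cc and has size $\eta$. Hence it is $\eta$-cc and has size $\eta$. Since $\eta^{<\eta}=\eta$ in $V[G]$, counting nice names gives the rest of \eqref{item_cc}.

For $\eta=\kappa^+$, the poset $\mathbb{L}_\eta$ is trivial and $\mathbb{A}_\eta=\Add(\kappa,\kappa^*)$ is $\eta$-cc. Thus for every $\eta\in D^*\cup\{\kappa^+\}$, the class $\mathbb{A}\times\mathbb{L}$ is the product of the $\eta$-cc set $\mathbb{A}_\eta\times\mathbb{L}_\eta$ with an $\eta$-closed class. By Easton's analysis of such products (\cite{Jech}, Chapter 15), $W$ satisfies ZFC and its sequences of ordinals of length less than $\eta$ lie in $W_\eta$. This gives \eqref{item_Short} and \eqref{item_kappaSeq}.
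\end{proof}

\begin{lemma}\label{lem_GCH}
In $W$, $\kappa$ is inaccessible, $2^\beta>\beta^{+\gamma}$ for every regular $\beta<\kappa$, and GCH holds from $\kappa$ onward.
\end{lemma}
\begin{proof}
The first two assertions follow from Corollary \ref{cor_Prepared}, since $\mathbb{A}\times\mathbb{L}$ is $\kappa$-closed.

We claim that every $\nu\in D$ is regular in $W$. For $\nu\in D^*\cup\{\kappa^+\}$ this follows from Lemma \ref{lem_Sequences} and the chain conditions. Otherwise there is a limit point $\delta$ of $D$ such that either $\nu=\delta$, or $\delta$ is singular and $\nu=\delta^+$ in $V[G]$. Any sequence of ordinals in $W$ of length less than $\delta$ lies in $W_\eta$ for some $\eta\in D^*\cap\delta$. That model extends $V[G]$ by a poset of size less than $\delta$, so the sequence is not cofinal in $\nu$. Hence $\cf^W(\nu)\ge\delta$, which proves the claim in both cases.

The forcing $\mathbb{L}$ collapses all cardinals in $(\nu,\nu^*)$ for $\nu\in D$. So the cardinals $\ge\kappa$ of $W$ are $\kappa$, the members of $D$, and the singular limit points of $D$. We treat these in turn.
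\begin{itemize}
 \item The subsets of $\kappa$ lie in $N_{\kappa^+}$, where there are $\kappa^*$ of them. Since $\kappa^*<(\kappa^+)^*$, the ordinal $\kappa^*$ has size $\kappa^+$ in $W$.
 \item For $\nu\in D$, the subsets of $\nu$ lie in $W_{\nu^*}$, where there are at most $\nu^*$ of them. The successor of $\nu$ in $W$ is $\nu^*$.
 \item A singular limit point $\delta$ of $D$ is a strong limit in $W$, by the previous case. So $2^\delta=\delta^{\cf(\delta)}$ in $W$. All functions in $W$ from $\cf^W(\delta)$ to $\delta$ lie in a single $W_\eta$ with $\eta\in D^*\cap\delta$, and $2^\delta=\delta^+$ holds in $W_\eta$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem_Measures}
For every $\theta\ge\kappa$ there is an $\eta\in D^*$ such that $N_\eta$ has a $(\kappa,\theta)$-Cohen measure.
\end{lemma}
\begin{proof}
Let $\eta\in D^*$. We first check that $\mathbb{A}_\eta$ is $(\kappa,\eta)$-suitable in $V[G]$. It is $\kappa$-directed closed and has size $\eta$. For each regular $\rho\ge\kappa$ we have $\rho^{<\rho}=\rho$, so the factors with index at most $\rho$ form a $\rho^+$-cc poset, while the remaining factors form a $\rho^+$-closed poset. Hence, as in Easton's theorem, $\mathbb{A}_\eta$ preserves cardinals and cofinalities. In $N_\eta$ we have
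\[
\kappa^{+\gamma}<\kappa^*\le\min(2^\kappa,\eta).
\]
Any regular $\beta\in(\kappa,\eta)$ lies in $[\nu,\nu^*)$ for some $\nu\in D\cap\eta$. Then $\beta<\nu^{+\nu}$, and so in $N_\eta$
\[
\beta^{+\gamma}\le\nu^{+\nu}<\nu^*\le\min(2^\beta,\eta).
\]
Thus $[\kappa,\eta)$ is forced to be inflated.

Now let $\lambda$ be $|\theta|^\kappa$ as computed in $N_{\kappa^+}$, and choose $\eta\in D^*$ above $\lambda$. The models $N_{\kappa^+}$ and $N_\eta$ have the same cardinals and the same $\kappa$-sequences of ordinals. So in $N_\eta$ we have $|\wp_\kappa(\lambda)|=\lambda=|\theta|^\kappa$, and $2^\lambda\le\eta$ by Lemma \ref{lem_Sequences}. By Lemma \ref{lem_Lift}, $N_\eta$ has a fine measure on $\wp_\kappa(\lambda)$. By Lemma \ref{lem_Exist}, it has a $(\kappa,\theta)$-Cohen measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Main}]
Items \eqref{item_Below} and \eqref{item_Above} hold in $W$ by Lemma \ref{lem_GCH}. For item \eqref{item_SC}, let $\mathbb{S}\in W$ be a $\kappa^+$-directed closed poset, possibly trivial, whose universe is an ordinal $\sigma$. Let $g$ be $(W,\mathbb{S})$-generic, and let $\lambda\ge\kappa$. The set $Z:=\wp_\kappa(\lambda)$ is the same in $V[G]$ and $W[g]$. We find a fine measure on $Z$ in $W[g]$.

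Choose $\eta\in D^*$ greater than the $V[G]$-cardinality of $Z\times\sigma$. By Lemma \ref{lem_Sequences}, $W_\eta$ contains $\mathbb{S}$ and all subsets of $Z\times\sigma$ from $W$. In particular it contains all nice $\mathbb{S}$-names for subsets of $Z$, so
\begin{equation}\label{eq_AllSubsets}
\text{every subset of } Z \text{ in } W[g] \text{ belongs to } W_\eta[g].
\end{equation}

The poset $\mathbb{S}$ is also $\kappa^+$-directed closed in $W_\eta$. Choose a name $\dot{\mathbb{S}}$ for it which every condition of $\mathbb{A}_\eta\times\mathbb{L}_\eta$ forces to be $\kappa$-directed closed. Then $W_\eta[g]$ is a generic extension of $V[G]$ by the $\kappa$-directed closed set forcing
\[
\mathbb{R}:=(\mathbb{A}_\eta\times\mathbb{L}_\eta)*\dot{\mathbb{S}}.
\]
In $V[G]$, pick a barrier $\theta=\mu^+$ with $\mu>|\mathbb{R}|+|Z|$. By Lemma \ref{lem_Pad}, the product $\mathbb{R}\times\Add(\kappa,\theta)$ is $(\kappa,\theta)$-suitable and forces $2^{|Z|}\le\theta$. The poset $\Add(\kappa,\theta)$ is the same in $V[G]$ and $W_\eta[g]$. So Lemma \ref{lem_Lift} shows that
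\begin{equation}\label{eq_Forces}
\text{in } W_\eta[g],\ \Add(\kappa,\theta)\text{ forces that } Z \text{ carries a normal fine measure.}
\end{equation}

By Lemma \ref{lem_Measures} there is a $\zeta\in D^*$ such that $N_\zeta$ has a $(\kappa,\theta)$-Cohen measure. Since $\mathbb{S}$ is $\kappa^+$-closed, Lemma \ref{lem_Sequences} shows that every $\kappa$-sequence of ordinals in $W[g]$ belongs to $N_{\kappa^+}$. Both $N_\zeta$ and $W_\eta[g]$ lie between $N_{\kappa^+}$ and $W[g]$, so all of these models have the same $\kappa$-sequences of ordinals. By \eqref{eq_AllSubsets} and \eqref{eq_Forces}, Theorem \ref{thm_Descent} applies to the submodels $N_\zeta$ and $W_\eta[g]$ of $W[g]$. It yields a fine measure on $Z$ in $W[g]$.
\end{proof}

In $W$ the cardinal $\kappa$ is not even $\kappa^+$-supercompact. The target of such an embedding would satisfy $2^\kappa=\kappa^+$, and this would reflect to a regular cardinal below $\kappa$. So by Cox's characterization, the short extenders on $\kappa$ that are canonical projections of the nonstationary ideal have bounded length in $W$. Nevertheless $\kappa$ carries Cohen measures of every length there.

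\section{Questions}\label{sec_Questions}

The preparation copies $\Add(\kappa,\theta)$ below $\kappa$ for arbitrarily large $\theta$. As a result, $2^\beta$ is very large in our model for many $\beta<\kappa$. We do not know whether this can be avoided.

\begin{question}
Is it consistent that $\kappa$ is strongly compact, $2^\beta=\beta^{++}$ for every regular $\beta<\kappa$, and GCH holds from $\kappa$ onward?
\end{question}

Apter~\cite{Apter12} posed a second problem, which he also solved without choice. Our argument does not address it, since in our model GCH holds at every singular limit of active stages.

\begin{question}[Apter~\cite{Apter12}]
Is it consistent with ZFC that $\kappa$ is strongly compact and GCH fails at every limit cardinal $\le\kappa$?
\end{question}

Finally, supercompactness was needed only for the Laver function and the lifting argument of Lemma \ref{lem_Lift}. Usuba (see \cite{ADU}) showed that any strongly compact $\kappa$ can be made indestructible under all the posets $\Add(\kappa,\theta)$, but we also have to lift embeddings through collapses. The following is closely related to the problem, mentioned in \cite{ADU}, of forcing GCH at an arbitrary strongly compact cardinal.

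\begin{question}
Can a negative answer to Question \ref{q_Apter} be forced from a strongly compact cardinal alone?
\end{question}

\end{document}
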